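\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Car}{\mathcal C}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\Res}{Res}

\title[Isogeny factors of hyperelliptic Jacobians]{Special fibers, isogeny factors, and geometric ranks of quadratic twists}
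\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an abelian variety $A$ of dimension $n$ over a number field $K$, we study how many copies of $A$ can occur, up to geometric isogeny, in the Jacobian of a hyperelliptic curve $y^2=f(x)$. Equivalently, we study the Mordell--Weil rank over $\C(x)$ of the quadratic twist of $A$ by $f$. The classical bounds are linear in $d=\deg f$. For every $A$, and for $f\in\OO_K[x]$ of height $H$, we show that the rank is $O(d^{1-1/(2n^2+2)}\log d\,\log (dH))$. We also obtain a power saving with no dependence on the height when the curve has good reduction at one suitable prime. Both results come from a constraint on the special fiber: the differentials pulled back from $A$ have degrees in at most two thirds of the residue classes modulo $p^{n^2+1}$. To combine these constraints by the large sieve, we prove an isogeny estimate whose logarithm is almost linear in the genus.
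\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the isogeny factors of hyperelliptic Jacobians of large genus. Let $K$ be a field of characteristic $0$, and let $Y$ be the smooth projective curve with affine equation
\begin{equation}\label{eq curve}
y^2=f(x),
\end{equation}
where $f\in K[x]$ is squarefree of degree $d\ge 3$. Its genus is $g=\lceil d/2\rceil-1$, and we call its Jacobian $J$. For a geometrically simple abelian variety $A$, the \emph{multiplicity} $m(A,Y)$ is the largest $m$ such that $A^m$ is a quotient of $J$ over $\bar K$.

Multiplicities measure Mordell--Weil ranks. For any abelian variety $A/K$, let $A_f$ be the twist of $A$ over $K(x)$ by the extension $K(x,\sqrt f)$. Its points are the maps $Y\to A$ which carry the hyperelliptic involution to $-1$. Hence
\[
\rk A_f(\bar K(x))=\rk\Hom_{\bar K}(J,A),
\]
which equals $m(A,Y)\cdot\rk\End_{\bar K}(A)$ when $A$ is geometrically simple. We call this number the \emph{geometric rank} of $A_f$. If $\bar K\subset\C$, it is also the rank over $\C(x)$.

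\subsection{Our main problem}

Fix $A$ and let $d$ grow. Comparing dimensions gives $m(A,Y)\le g/\dim A$, and the Grothendieck--Ogg--Shafarevich and Hodge bounds are likewise linear in $d$. In characteristic $p$ linear growth does occur (Example \ref{ex char p}). We ask whether it can occur in characteristic $0$.

Special fibers are a natural source of obstructions. At any prime, the toric rank and the $p$-rank of a semistable reduction of $Y$ are at least $m(A,Y)$ times those of $A$. Fiore and Yelton \cite{FY} compute both invariants in residue characteristic $2$, in terms of the clusters of roots of $f$ and certain thresholds for their depths. Their examples show that each invariant can be as large as $g$, so these numbers alone give no sublinear bound.

We therefore use a finer invariant of the special fiber. A regular differential on $Y$ has the form $a(x)\,\dd x/2y$ with $\deg a<g$, and we record the \emph{degrees} of the polynomials $a$ which come from $A$. This set of integers makes sense in characteristic $0$ and modulo each prime, so information from different primes can be combined.

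\subsection{A summary of our main results}

If $K$ is a number field and $f\in\OO_K[x]$, let $H(f)$ be the largest absolute value of a conjugate of a coefficient of $f$.

\begin{thm}\label{thm global}
Let $A$ be an abelian variety of dimension $n$ over a number field $K$. There is a constant $C=C(A,K)$ such that every squarefree $f\in\OO_K[x]$ of degree $d\ge3$ satisfies
\[
\rk A_f(\C(x))\le C\,d^{\,1-\frac{1}{2n^2+2}}\,\log d\,\log\big(dH(f)\big).
\]
\end{thm}

For an elliptic curve the exponent is $3/4$. Nothing is assumed about the endomorphisms of $A$, the Galois group of $f$, the reduction of $Y$, or the fields over which the points are defined.

Good reduction at a single prime allows us to drop the height. Let $k$ be an algebraically closed field of characteristic $p$, let $W$ be its ring of Witt vectors, and let $K_0=W[1/p]$.

\begin{thm}\label{thm good}
Let $A/K_0$ be a simple abelian variety of dimension $n$, with good reduction of positive $p$-rank, and assume that $p>96n^4$. Let $f\in W[x]$ have degree $d\ge3$, and assume that its reduction is squarefree of degree $d$. Then
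\[
m(A,Y)\le 3g^{1-\varepsilon},\qquad\text{where }\ \varepsilon=\frac{\log(3/2)}{(4n^4+1)\log p}.
\]
\end{thm}

Every geometrically simple abelian variety over a number field has infinitely many primes of this kind (Example \ref{ex congruence}).

Both theorems rest on the next statement. For $f\in W[x]$, let $\YY\to\PP^1_W$ be the Weierstrass model, glued from (\ref{eq curve}) and the chart $\check y^2=\check x^{2g+2}f(1/\check x)$. A function or differential is \emph{odd} if the hyperelliptic involution $\iota$ changes its sign.

\begin{thm}\label{thm local}
Let $\mathcal A/W$ be an abelian scheme of dimension $n$, assume that $p>24n^2$, and put $q=p^{n^2+1}$. Let $f\in W[x]$ be squarefree, with reduction $\bar f$ not a square. Let $V\subset k(x)$ be the $k$-span of all $a$ such that $a\,\dd x/2y$ is the odd part of $P^*\omega$, for some $W$-morphism $P\colon\YY\to\mathcal A$ and some $\omega\in H^0(\mathcal A_k,\Omega^1)$.

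Then the span of $V$ over $k(x^q)$ has dimension at most $2q/3$. In particular, the degrees of the nonzero elements of this span lie in at most $2q/3$ residue classes modulo $q$.
\end{thm}

We do not obtain a sublinear bound valid for all $f\in\C[x]$. Theorem \ref{thm global} improves on the linear bound only while $\log H(f)$ is below a power of $d$, and Theorem \ref{thm good} needs an unramified prime of good reduction. We make no claim that the exponents are optimal.

\subsection{Comparison to other works}

Earlier improvements on the linear bounds are of two kinds. The first kind concerns ranks over a fixed constant field. Over a finite field, Brumer's bound \cite{Br} saves a logarithm, and Ulmer \cite{Ul} showed that its main term is sharp. Descent gives other arithmetic bounds \cite{GL,BGL}. For instance, if $d$ is odd then the rank of $A_f$ over $K(x)$ is at most a constant times the number of irreducible factors of $f$. These savings are lost over $\bar K(x)$.

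The second kind concerns a fixed family pulled back along Galois covers of the base, as in \cite{Fa,Si,El,Pa}, and uses the covering group. The curves (\ref{eq curve}) need have no symmetry other than $\iota$. We know of no earlier sublinear bound on the geometric rank for a general $A$ and all $f$ of bounded height. The existence of Jacobians with many elliptic factors is a question of Ekedahl and Serre \cite{ES}.

Several ideas in our proofs come from elsewhere. Pirola \cite{Pi} constrains hyperelliptic curves in abelian varieties by producing $\iota$-invariant regular differentials, which must vanish. Ekedahl \cite{Ek} bounds genera by means of the Cartier operator. Dwork--Ogus \cite{DO} and Buium \cite{Bu} draw geometric consequences from lifts modulo $p^2$. The bracket of \S\ref{sec bracket} is the formula for Kato's syntomic symbol \cite{Ka}, applied to the cocycles of Deligne and Illusie \cite{DI}. The growth argument of \S\ref{sec good} was suggested by the digit patterns in the examples of \cite{AV}.

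Section \ref{sec isogeny} builds on the period theorem of Masser and W\"ustholz \cite{MW}. Its explicit form in \cite{GR} contains a factor $g^{2g+6}$, which is too large for us, so we prove a version with polynomial dependence on the dimension. The proof uses Bost's slope method \cite{Bo1} and, as in \cite{JP}, the pullback of a rational polarization under multiplication.

\subsection{Outline of the paper}

In \S\ref{sec differentials} we find a linear relation among brackets of differentials on the special fiber, and deduce Theorem \ref{thm local}. In \S\ref{sec good} we iterate this constraint at one prime and prove Theorem \ref{thm good}. In \S\ref{sec isogeny}, which is independent of the two sections before it, we construct a surjection $J\to A^m$ of controlled size. In \S\ref{sec sieve} we use it to compare the degrees in characteristic $0$ with those modulo $p$, and prove Theorem \ref{thm global}. Some examples are given in \S\ref{sec examples}.

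\subsection{Notations and conventions}

The valuation $v$ on $\bar K_0$ is normalized by $v(p)=1$. We use the following properties of the Cartier operator $\Car$: it is additive, it kills exact forms, it preserves regularity on a smooth curve, and $\Car(u^p\omega)=u\,\Car(\omega)$ and $\Car(u^{p-1}\dd u)=\dd u$. Constants implied by $\ll$ and $O$ depend only on $A$ and $K$.

\begin{center}
\begin{tabular}{lll}
Notation & Description & Section\\ \hline\hline
$\jmath$ & the map $Y\to J$, $z\mapsto[z-\iota z]$ & \S\ref{sec good}\\ \hline
$\phi$, $\zeta$ & a lift of Frobenius, and $p^{-1}\phi^*$ on differentials & \S\ref{sec bracket}\\ \hline
$[s,s']$ & the bracket of two pairs & \S\ref{sec bracket}\\ \hline
$\vol(B)$ & the covolume of the period lattice of $B$ & \S\ref{sec volumes}\\ \hline
$h_F(B)$, $h^+(B)$ & the stable Faltings height, and $\max\{2,h_F(B)\}$ & \S\ref{sec volumes}\\ \hline
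$B^\star$ & the product $B^4\times\hat B^4$, with a principal polarization & \S\ref{sec volumes}
\end{tabular}
\end{center}

\section{Differentials on the special fiber}\label{sec differentials}

The purpose of this section is to prove Theorem \ref{thm local}, whose hypotheses we keep throughout. Only the reductions modulo $p^2$ will be used. Let $F=k(x,y)$ be the function field of the special fiber of $\YY$, which is integral but may be singular.

\subsection{A bracket}\label{sec bracket}

Let $\phi$ be the lift of absolute Frobenius on $\PP^1$ given by $x\mapsto x^p$ and the Frobenius of $W$. The cover $\YY\to\PP^1$ is \'etale at the generic point of the special fiber. So $\phi$ extends uniquely, modulo $p^2$, to the local ring there, and it commutes with $\iota$. Writing $\phi(f)=f^p+2pG$ with $G$ a polynomial, we have
\[
\phi(y)=y^p+pD,\qquad D=G/y^p .
\]
The operator $\zeta=p^{-1}\phi^*$ on $\Omega_F^1$ is $p$-linear. It satisfies $\zeta(\dd x)=x^{p-1}\dd x$, $\zeta(\dd y)=y^{p-1}\dd y+\dd D$, and $\Car\circ\zeta=\mathrm{id}$.

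For a closed point $\xi\in\PP^1_k$, let $R_\xi=\OO_{\PP^1_k,\xi}[y]\subset F$. When $\xi=\infty$, the symbols $x,y,G,D$ in local statements refer to the second chart.

\begin{dfn}
A \emph{pair} is an element $s=(\omega,\psi)\in\Omega^1_F\times F$, and its \emph{form} is $\theta=\zeta(\omega)-\dd\psi$. The \emph{bracket} of two pairs is
\[
[s,s']=\Car\big(\psi\,\zeta(\omega')-\psi'\theta\big).
\]
A pair is \emph{regular at $\xi$} if there are $\alpha,\beta,\psi_0\in R_\xi$ with $\omega=\alpha\,\dd x+\beta\,\dd y$ and $\psi=\psi_0+\beta^pD$.
\end{dfn}

We have $\Car\theta=\omega$. The bracket is skew-symmetric, since $[s,s']+[s',s]=\Car(\dd(\psi\psi'))=0$. The pairs regular at $\xi$ form a group, stable under $\iota$ and under $(\omega,\psi)\mapsto(u\omega,u^p\psi)$ for $u\in R_\xi$. In particular, the odd part of a regular pair is regular. The bracket of two odd pairs is $\iota$-invariant, so it is a rational differential on $\PP^1_k$.

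\begin{lemma}\label{lem regular}
If two odd pairs are regular at $\xi$, then their bracket is regular at $\xi$ as a differential on $\PP^1_k$.
\end{lemma}

\begin{proof}
Put $\zeta_0=\alpha^px^{p-1}\dd x+\beta^py^{p-1}\dd y$, so that $\zeta(\omega)=\zeta_0+\beta^p\dd D$ and $\theta=\zeta_0-\dd\psi_0$. Use primes for the second pair. Expanding, we get
\[
\psi\,\zeta(\omega')-\psi'\theta=(\psi_0\zeta_0'-\psi_0'\theta)+D(\beta^p\zeta_0'-\beta'^p\zeta_0)+\beta'^p\,\dd(\psi_0D)+(\beta\beta')^pD\,\dd D .
\]
The last two terms are exact, and $\beta^p\zeta_0'-\beta'^p\zeta_0=(\beta\alpha'-\beta'\alpha)^px^{p-1}\dd x$. Therefore
\[
[s,s']=\Car(\psi_0\zeta_0'-\psi_0'\theta)+\frac{\beta\alpha'-\beta'\alpha}{y}\,\Car(Gx^{p-1}\dd x).
\]
The left side is $\iota$-invariant, so we may replace each term on the right by its invariant part. The invariant part of an element of $R_\xi\,\dd x+R_\xi\,\dd y$ is regular on $\PP^1_k$ at $\xi$, because $2y\,\dd y=\dd f$. The invariant part of an element of $y^{-1}R_\xi$ is also regular at $\xi$. The lemma follows.
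\end{proof}

\subsection{Pairs coming from the abelian variety}

Cover $\mathcal A_k$ by finitely many affine open sets $U$, in such a way that any two points lie in a common member. On each $U$ choose a lift $\phi_U$ of Frobenius modulo $p^2$, and put $\zeta_U=p^{-1}\phi_U^*$. Define $p$-linear maps $h_{UU'}\colon\Omega^1\to\OO$ by $\phi_{U'}(t)-\phi_U(t)=p\,h_{UU'}(\dd t)$.

A class in $H^1_{\mathrm{dR}}(\mathcal A_k)$ is represented by closed forms $\theta_U$ and a \v Cech cocycle $e_{UU'}$ with $\theta_{U'}-\theta_U=\dd e_{UU'}$. By \cite[Th\'eor\`eme 2.1 and its proof]{DI}, every class is also represented by $(\zeta_U(\omega),\,h_{UU'}(\omega)+\eta_{UU'}^p)$. Here $\omega$ is a global form, and $\eta$ is a cocycle of which only the class in $H^1(\OO)$ matters. So there are functions $\psi_U$ with
\begin{equation}\label{eq DI}
\theta_U=\zeta_U(\omega)-\dd\psi_U,\qquad e_{UU'}=h_{UU'}(\omega)+\eta_{UU'}^p-(\psi_{U'}-\psi_U).
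\end{equation}

Fix representatives $(\theta^j,e^j)$, $1\le j\le 2n$, of a basis of $H^1_{\mathrm{dR}}(\mathcal A_k)$. For $j\le n$ we take $e^j=0$, with $\theta^1,\dots,\theta^n$ a basis of the global forms. The cocycles $e^{n+1},\dots,e^{2n}$ then give a basis of $H^1(\OO)$. Choose $\omega^j,\eta^j,\psi^j_U$ as in (\ref{eq DI}), with each $\eta^j$ a linear combination of $e^{n+1},\dots,e^{2n}$.

\begin{lemma}\label{lem pairs}
To each $P\colon\YY\to\mathcal A$ and each $j\le 2n$ one can attach an odd pair $s^j_P=(\omega^j_P,\psi^j_P)$ with form $\theta^j_P$, and odd functions $e^j_{P,\xi},\eta^j_{P,\xi}\in F$ for all $\xi$, with the following properties.
\begin{enumerate}[(a)]
\item For $j\le n$, we have $e^j_{P,\xi}=0$, and $\theta^j_P$ is the odd part of $P^*\theta^j$.
\item Each $\omega^j_P$ is a linear combination of $\theta^1_P,\dots,\theta^n_P$, and each $\eta^j_{P,\xi}$ is a linear combination of $e^{n+1}_{P,\xi},\dots,e^{2n}_{P,\xi}$. The coefficients lie in $k$ and do not depend on $P$ or $\xi$.
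\item The pair $\big(\omega^j_P,\ \psi^j_P+(\eta^j_{P,\xi})^p-e^j_{P,\xi}\big)$ is regular at $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $j$. If $U$ contains the image of the generic point of $\YY_k$, the formula
\[
P^*\phi_U(t)-\phi(P^*t)=p\,h_U(\dd t)
\]
defines a $p$-linear map $h_U\colon\Omega^1(U)\to F$. We have $P^*\zeta_U=\zeta P^*+\dd h_U$ and $P^*h_{UU'}=h_{U'}-h_U$. Put $\Psi_U=P^*\psi_U-h_U(\omega)$. By (\ref{eq DI}), the pair $(P^*\omega,\Psi_U)$ has form $P^*\theta_U$, and
\begin{equation}\label{eq change}
\Psi_{U'}-\Psi_U=(P^*\eta_{UU'})^p-P^*e_{UU'} .
\end{equation}

Suppose that $U$ contains the image of the fiber over $\xi$. We claim that $(P^*\omega,\Psi_U)$ is regular at $\xi$. It is enough to treat the pairs $(P^*\dd t,-h_U(\dd t))$. Modulo $p^2$, write $P^*t=a+by$ with $a,b$ in the local ring of $\PP^1$ at $\xi$. Then $P^*\dd t\in b\,\dd y+R_\xi\,\dd x$. Moreover
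\[
-p\,h_U(\dd t)=p\,b^pD+\big(\phi(a)+\phi(b)y^p-P^*\phi_U(t)\big),
\]
and the term in parentheses is regular over $\xi$ and vanishes modulo $p$. So $-h_U(\dd t)\in b^pD+R_\xi$, which proves the claim.

Now choose $U_0$ containing the image of the generic point, and $U_\xi$ containing the image of the fiber over $\xi$. Let $s_P$, $e_{P,\xi}$ and $\eta_{P,\xi}$ be the odd parts of $(P^*\omega,\Psi_{U_0})$, $P^*e_{U_0U_\xi}$ and $P^*\eta_{U_0U_\xi}$. Parts (a) and (b) are clear, and (c) follows from (\ref{eq change}) and the claim.
\end{proof}

\subsection{A relation among the brackets}

Regard $\Theta^{jj'}(P,P')=[s^j_P,s^{j'}_{P'}]$ as a function of $(P,P')$ with values in $\Omega^1_{k(x)}$. Let $\mathcal T$ be the $k$-span of these $4n^2$ functions, and put $\mathcal T_i=\mathcal T+\Car\mathcal T+\dots+\Car^{i-1}\mathcal T$, with $\mathcal T_0=0$. The length of the following relation does not depend on $Y$.

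\begin{prop}\label{prop relation}
For $i,i'\le n$, we have $\Car^{n^2}\Theta^{ii'}\in\mathcal T_{n^2}$.
\end{prop}

\begin{proof}
Write $s=s^j_P$ and $s'=s^{j'}_{P'}$, and abbreviate the other symbols in the same way. The pair in Lemma \ref{lem pairs}(c) has form $\theta+\dd e$. By Lemma \ref{lem regular}, the differential
\[
\Car\big((\psi+\eta^p-e)\,\zeta(\omega')-(\psi'+\eta'^p-e')(\theta+\dd e)\big)
\]
is regular at $\xi$. Modulo exact forms, $\eta'^p\dd e$ vanishes and $-\psi'\dd e$ equals $e\,\dd\psi'=e(\zeta(\omega')-\theta')$. Assume that $\min\{j,j'\}\le n$, so that $e'\dd e=0$. We obtain
\begin{equation}\label{eq principal}
[s,s']\equiv\Car(e\theta'-e'\theta)-(\eta\omega'-\eta'\omega)
\end{equation}
modulo differentials regular at $\xi$.

Let $\mathcal P=\prod_\xi\Omega^1_{k(x)}/\Omega^1_{\PP^1,\xi}$. Since $\PP^1_k$ has no nonzero regular differentials, $\Omega^1_{k(x)}$ embeds in $\mathcal P$, compatibly with $\Car$. So we may work with $\mathcal P$-valued functions of $(P,P')$. Let $\mathcal R$ be the span of the $n^2$ functions
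\[
(P,P')\mapsto\big(e^j_{P,\xi}\,\theta^i_{P'}\big)_\xi\qquad(i\le n<j)
\]
and of their transposes, obtained by exchanging $P$ and $P'$. Its symmetric and skew-symmetric parts $\mathcal R^\pm$ have dimension at most $n^2$. Formula (\ref{eq principal}) and Lemma \ref{lem pairs}(b) give $\Theta^{ii'}\in\mathcal R$ for $i,i'\le n$. Taking exactly one index larger than $n$, they also give $\Car\mathcal R\subset\mathcal R+\mathcal T$.

The space $\mathcal T$ is stable under transposition, so $\Car\mathcal R^\pm\subset\mathcal R^\pm+\mathcal T$. Let $\Theta\in\mathcal R^\pm\cap\mathcal T$ be the symmetric or the skew-symmetric part of $\Theta^{ii'}$. By induction, there are $r_l\in\mathcal R^\pm$ with $\Car^l\Theta\in r_l+\mathcal T_l$. The elements $r_0,\dots,r_{n^2}$ are linearly dependent, so some $r_l$ with $l\le n^2$ is a combination of the earlier ones. Each earlier $r_{l'}$ lies in $\mathcal T_{l'+1}\subset\mathcal T_l$. Hence $\Car^l\Theta\in\mathcal T_l$, and we conclude by applying $\Car^{n^2-l}$.
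\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm local})]
Let $X$ be the $k(x)$-vector space of finitely supported families $c=(c_{P,i})$, with $i\le n$ and $c_{P,i}\in k(x)$. Put
\[
\theta_c=\sum_{P,i}c_{P,i}^q\,\theta^i_P,\qquad\psi_c=\sum_{P,i}c_{P,i}^q\,\psi^i_P .
\]
We must bound the dimension over $k(x^q)$ of the space of all $\theta_c$. Let $X_0\subset X$ be defined by
\begin{equation}\label{eq conditions}
\sum_Pc_{P,i}^{p^l}\,\psi^j_P=0\quad(i\le n,\ j\le 2n,\ 1\le l\le n^2),\qquad\sum_{P,i}c_{P,i}^{q/p}\,\omega^i_P=0 .
\end{equation}
The odd functions form a vector space of dimension $p^l$ over $k(x^{p^l})$, and so do the odd differentials. Hence $X_0$ has codimension at most
\[
2n^2(p+p^2+\dots+q/p)+q/p\le 4n^2q/p\le q/6 .
\]

Let $c,c'\in X_0$. Applying $\zeta$ to the last condition in (\ref{eq conditions}) gives $\theta_c=-\dd\psi_c$. A factor $u\in k(x)$ can be moved inside $\Car^l$, where it becomes $u^{p^l}$. Each term of a bracket contains $\psi^j_P$ or $\psi^{j'}_{P'}$ as a factor. So the other conditions in (\ref{eq conditions}) give
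\[
\sum_{P,P'}c_{P,i}\,c'_{P',i'}\,\Theta(P,P')=0\qquad\text{for all }\Theta\in\mathcal T_{n^2}.
\]
By Proposition \ref{prop relation} we may take $\Theta=\Car^{n^2}\Theta^{ii'}$. Summing over $i$ and $i'$, we find
\[
0=\Car^{n^2+1}(-\psi_{c'}\theta_c)=\Car^{n^2+1}(\psi_{c'}\,\dd\psi_c).
\]

Write $\psi_c=y^qb_c$ with $b_c\in k(x)$. Then the functions $b_c$, $c\in X_0$, form an isotropic subspace for the pairing $(b',b)\mapsto\Car^{n^2+1}(b'\dd b)$ on $k(x)/k(x^p)$. This quotient has the basis $\{x^l:0<l<q,\ p\nmid l\}$ over $k(x^q)$, and $x^l$ pairs nontrivially with $x^{q-l}$ and with no other basis element. The pairing is therefore nondegenerate. So the forms $\theta_c=-y^q\dd b_c$, $c\in X_0$, span a space of dimension at most $q/2$. The total dimension is at most $q/2+q/6=2q/3$.

Finally, rational functions whose degrees are pairwise distinct modulo $q$ are linearly independent over $k(x^q)$.
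\end{proof}

\section{The case of good reduction}\label{sec good}

We now assume the hypotheses of Theorem \ref{thm good}, and write $m=m(A,Y)$. The model $\YY$ is smooth. Homomorphisms between abelian varieties with good reduction over $K_0$ are defined over $K_0$, since Galois acts trivially on their $\ell$-adic Tate modules. Let $J\to A'$ be the quotient with connected kernel such that $A'$ is isogenous to $A^m$. Maps $A'\to A$ may be inseparable modulo $p$, so we first replace $A$ by a better target.

\begin{lemma}\label{lem target}
There are an abelian variety $A_1/K_0$ with good reduction and of dimension at most $2n^2$, and a homomorphism $A'\to A_1^l$ for some $l$, which is injective on $p$-torsion points.
\end{lemma}

\begin{proof}
We use the \'etale cohomology of the geometric generic fibers. The space $H^1(A,\Q_p)$ is free of some rank $\kappa\le2n$ over $\End(A)\otimes\Q_p$. Let $\mathfrak A$ be the commutant of this algebra. It acts on $H^1(B,\Q_p)$ for every $B$ isogenous to a power of $A$, and Galois acts through $\mathfrak A^\times$. By the double centralizer theorem, the $\mathfrak A$-linear maps between these spaces are exactly the elements of $\Hom\otimes\Q_p$.

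As a left module, $\mathfrak A$ is isomorphic to $H^1(A^\kappa,\Q_p)$. Let $\mathfrak B\subset\mathfrak A$ be the order preserving $H^1(A',\Z_p)$. It is a Galois-stable lattice, so $\mathfrak B=H^1(A_1,\Z_p)$ for some $A_1$ isogenous to $A^\kappa$. For each $\chi\in H^1(A',\Z_p)$, the map $b\mapsto b\chi$ is an element of $\Hom(A',A_1)\otimes\Z_p$ whose image contains $\chi$. So a basis of $\Hom(A',A_1)$ defines a map $A'\to A_1^l$ which is surjective on $H^1(\cdot,\Z_p)$, and hence injective on $p$-torsion.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm good})]
Apply Theorem \ref{thm local} to the N\'eron model of $A_1$. This gives a space $V$ and a modulus $q\le p^{4n^4+1}$. Since $p>2$ and $W$ is unramified, morphisms of finite flat commutative group schemes over $W$ have flat kernels and cokernels \cite[Corollaire 3.3.6]{Ra}. So on special fibers, $J[p]\to A'[p]$ is faithfully flat and $A'[p]\to A_1^l[p]$ is a closed immersion. It follows that the invariant differentials of $A'_k$ inject into those of $J_k$, and that they all come from $A_1^l$. Pulling back by $\jmath$, we may regard them as a subspace of $V$.

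The $p$-rank of $A'_k$ is at least $m$. Hence $V$ contains a space $V_0$ of polynomials of degree less than $g$, with $\dim V_0\ge m$, such that $\Car$ is bijective on $V_0\,\dd x/2y$. Put
\[
\Delta(l)=\dim\sum_{0\le i<l}x^iV_0 .
\]
We claim that $\Delta(ql)\ge\frac32\Delta(l)$. The power of $\Car$ which is $q^{-1}$-linear maps $\sum_{i<l}x^{qi}V_0$ onto $\sum_{i<l}x^iV_0$. So the set $S$ of degrees occurring in the former space has at least $\Delta(l)$ elements. By Theorem \ref{thm local}, any $q$ consecutive integers include at most $2q/3$ elements of $S$. Thus the set $S+\{0,\dots,q-1\}$ has at least $\frac32|S|$ elements. All of these are degrees of elements of $\sum_{i<ql}x^iV_0$, which proves the claim.

We get $(3/2)^jm\le\Delta(q^j)\le g+q^j$ for all $j$. Choosing $j$ with $q^j\le g<q^{j+1}$ gives $m\le 3g(2/3)^{j+1}\le 3g^{1-\varepsilon}$.
\end{proof}

\section{Homomorphisms of controlled size}\label{sec isogeny}

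In this section $K$ is a number field, with a fixed embedding $\bar K\subset\C$. We take $A/K$ to be geometrically simple of dimension $n$, with all endomorphisms defined over $K$, and we assume that $\mathfrak o=\End(A)$ is a maximal order. Our aim is the following estimate.

\begin{thm}\label{thm isogeny}
Let $J/K$ be any principally polarized abelian variety of dimension $g$, and let $m$ be the multiplicity of $A$ in $J_{\bar K}$. There is a surjection $\Phi\colon J\to A^m$ over $\bar K$ such that the volume of $A^m$ in the quotient metric satisfies
\[
-\log\vol(A^m)\ll g\log(2g)\log\big(gh^+(J)\big).
\]
\end{thm}

The field of definition of $\Phi$ may have very large degree. For this reason we apply the period theorem only to varieties defined over $K$.

\subsection{Preliminaries on volumes and heights}\label{sec volumes}

A rational polarization $L$ on an abelian variety $B$ of dimension $b$ gives a hermitian metric on its tangent space. The period lattice has covolume $\vol(B)=L^b/b!$. Subvarieties carry the induced metric and quotients carry the quotient metric. We recall some standard facts; see \cite[\S2]{GR}.

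We have $\vol(B)=\vol(B_1)\vol(B/B_1)$, and
\begin{equation}\label{eq submodular}
\vol(B_1+B_2)\,\vol\big((B_1\cap B_2)^0\big)\le\vol(B_1)\vol(B_2).
\end{equation}
Suppose that $B_1\subset B\subset X$, with $X$ principally polarized. Then $\vol(B)=\vol(B^\perp)$ is a positive integer, and $X/B^\perp$ is the dual $\hat B$. The polarization of $B/B_1$ becomes integral after multiplication by $\vol(B_1)$. Faltings' isogeny inequality and Bost's lower bound $h_F\ge-O(\dim)$ give
\begin{equation}\label{eq heights}
h_F(B/B_1)\le h_F(X)+O\big(\dim X+\log\vol(B)+\log\vol(B_1)\big).
\end{equation}
By Zarhin's trick, $B^\star=B^4\times\hat B^4$ has a principal polarization over $K$ for any $B/K$, and $h_F(B^\star)=8h_F(B)$.

We also need the following two results.
\begin{enumerate}[(A)]
\item (Nakamaye \cite{Na}, Ohta \cite{Oh}.) If the Seshadri constant of $(B,L)$ is less than $(L^b)^{1/b}/b$, then it equals that of a proper abelian subvariety. By induction, it is at least $\frac1b\min_{B'}\vol(B')^{1/\dim B'}$, where $B'$ runs over the nonzero abelian subvarieties.
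\item (Bost \cite[\S4]{Bo1}, \cite[\S4]{Bo2}.) Let $\mathcal L$ be a symmetric ample line bundle on $B$, and let $\Sigma$ be a finite set of torsion points. Over the integers of a finite extension $K'$ of $K$, there is a model of $(B,\mathcal L,\Sigma)$, with metrics of invariant curvature, having two properties. First, $H^0(B,\mathcal L)$ is a semistable hermitian bundle for the $L^2$ norms of the Haar probability measures, of normalized slope $-\frac12h_F(B)+\frac14\log h^0(\mathcal L)+O(b)$. Second, the fiber of $\mathcal L$ along each point of $\Sigma$ has arithmetic degree $0$.
\end{enumerate}

\subsection{A period theorem with polynomial dependence on the dimension}

\begin{lemma}\label{lem systole}
Let $B/K$ have dimension $b$ and a rational polarization $L$, with $eL$ integral for a positive integer $e$. Assume that $\vol(B)=\delta^b$ with $\delta\ge1$, and that $\vol(B')\ge\delta^{\dim B'}$ for all abelian subvarieties $B'\subset B_{\bar K}$. Then every nonzero period $\gamma$ satisfies
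\[
\delta\ll b^2\|\gamma\|^2\big(h^+(B)+b\log(2be\delta)\big).
\]
\end{lemma}

\begin{proof}
Put $L'=2b^2L/\lceil\delta\rceil$ and $N=2e\lceil\delta\rceil$. Let $\mathcal L$ be a symmetric line bundle in the class $N^2L'=[N]^*L'$. By (A), the Seshadri constant of $L'$ exceeds $b$. Pulling back by $[N]$, we see that $\mathcal L-bE$ is ample on the blowup of $B$ along $B[N]$, where $E$ is the exceptional divisor. The canonical class of this blowup is $(b-1)E$. So by Kodaira vanishing, the evaluation map
\[
\mathrm{ev}\colon H^0(B,\mathcal L)\to\bigoplus_{z\in B[N]}\mathcal L_z
\]
is surjective. A quotient of a semistable bundle has slope at least that of the bundle. Thus (B) and the product formula give
\begin{equation}\label{eq slope}
-\tfrac12h_F(B)-O(b)\le\frac1{[K':\Q]}\sum_{\sigma\colon K'\to\C}\frac{\log\det(\mathrm{ev}\circ\mathrm{ev}^*)_\sigma}{2N^{2b}} .
\end{equation}

Fix $\sigma$. Let $\lambda$ be a shortest nonzero period of $B_\sigma$, and let $\rho=\rho_\sigma$ be its length for $L'$. A unit ball for the metric of $\mathcal L$ covers each point of $B_\sigma$ at most $(1+2/\rho)^{2b}$ times. The mean value inequality on such a ball gives $\|s\|_\infty\le R\|s\|_2$ for all sections $s$, where
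\[
R^2=\exp(\pi)\,b!\,(1+2/\rho)^{2b}\,h^0(\mathcal L).
\]

Fix $z\in B[N]$, and pull $\mathcal L$ back to $\C/\Z$ by $w\mapsto z+w\lambda$. In a suitable trivialization, a section $s$ becomes a holomorphic function $u(w)=\sum_jc_j\exp(2\pi ijw)$, and
\[
\|s\|=|u(w)|\exp\big(-\pi N^2\rho^2(\operatorname{Im}w)^2+2\pi j_0\operatorname{Im}w\big)
\]
for a real number $j_0$ independent of $s$. Cauchy's estimate on the line $\operatorname{Im}w=(j_0-j)/(N\rho)^2$ gives
\[
|c_j|\le\|s\|_\infty\exp\big(-\pi(j-j_0)^2/(N\rho)^2\big).
\]
Apply the unitary discrete Fourier transform to the values of $u$ at the $N$ points $w\in\frac1N\Z/\Z$. The resulting coordinates are $\sqrt N\sum_{j\equiv l\ (N)}c_j$, for $l\in\Z/N$. Each is at most $\sqrt N\|s\|_\infty$ in absolute value. At least half of the classes $l$ lie at distance at least $N/4$ from $j_0$. If $\rho\le1$, the coordinates for these classes are at most $3\sqrt N\|s\|_\infty\exp(-\pi/(16\rho^2))$.

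Doing this for each coset of $\langle\lambda/N\rangle$ in $B[N]$ gives orthonormal coordinates on the target of $\mathrm{ev}$. By Hadamard's inequality, the term of index $\sigma$ in (\ref{eq slope}) is at most
\[
\log(\sqrt NR)+O(1)-\frac{\pi}{32\rho^2}\le O\big(b\log(bN)\big)-\frac{\pi}{64\rho^2}.
\]
So the average of $\rho_\sigma^{-2}$ is $\ll h^+(B)+b\log(bN)$. A proportion $1/[K:\Q]$ of the embeddings $\sigma$ extend the given embedding of $K$. For these we have $\rho_\sigma^2\le2b^2\|\gamma\|^2/\delta$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop period}
Let $X/K$ be principally polarized of dimension $u$. Let $B$ be the smallest abelian subvariety defined over $K$ whose tangent space contains a given set of periods, each of length at most $R$, where $R\ge1$. Then
\[
\log\vol(B)\ll u\log\big(uRh^+(X)\big).
\]
\end{prop}

\begin{proof}
We may assume that $B\neq0$. Let $\delta$ be the maximum of $\vol(B/B_1)^{1/\dim(B/B_1)}$ over the proper abelian subvarieties $B_1\subset B_{\bar K}$. Taking $B_1=0$ shows that $\delta\ge1$ and $\log\vol(B)\le u\log\delta$.

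The function $B'\mapsto\vol(B')\delta^{-\dim B'}$ attains its minimum at $B$ and at some proper subvariety. By (\ref{eq submodular}) there is a smallest minimizer $B_1$, which is then defined over $K$. The quotient $B/B_1$ satisfies the hypotheses of Lemma \ref{lem systole}, with $e=\vol(B_1)\le\vol(B)\le\delta^u$. By the minimality of $B$, one of the given periods has nonzero image in $B/B_1$, and this image has length at most $R$. The lemma and (\ref{eq heights}) give
\[
\delta\ll u^4R^2\big(h^+(X)+\log\delta\big).
\]
Hence $\log\delta\ll\log(uRh^+(X))$.
\end{proof}

For a $K$-simple abelian variety $T$, put $D_T=\End_K(T)\otimes\Q$ and $\kappa_T=\dim_{D_T}H_1(T,\Q)$. Let $r_T(X)$ be the multiplicity of $T$ in $X$ up to $K$-isogeny.

\begin{cor}\label{cor generic}
Let $X=X_1\times X_2$ be a product of principally polarized abelian varieties over $K$, let $u=\dim X$, and let $l\ge1$. There is an abelian subvariety $B\subset X$ over $K$ with $\log\vol(B)\ll u\log(uh^+(X))$, such that for every $T$ and for $i=1,2$ we have
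\[
r_T(B)=\min\{l\kappa_T,r_T(X)\},\qquad r_T(\mathrm{pr}_iB)=\min\{l\kappa_T,r_T(X_i)\}.
\]
\end{cor}

\begin{proof}
Let $B$ be the smallest $K$-subvariety attached to periods $\gamma_1,\dots,\gamma_l$. A $K$-homomorphism $X\to T$ kills $B$ if and only if it kills every $\gamma_j$. So $r_T(B)$ is the $D_T$-rank of the evaluation map $\Hom_K(X,T)\otimes\Q\to H_1(T,\Q)^l$, and similarly for $\mathrm{pr}_iB$. As the $\gamma_j$ vary in $H_1(X,\Q)$, every $D_T$-linear map occurs in this way. Therefore all these ranks are maximal outside the zero set of a nonzero polynomial in the $\gamma_j$. This polynomial is a product of minors, and has degree at most $6u$.

By the matrix lemma \cite[Th\'eor\`eme 1.1]{GR}, nonzero periods of $X$ have length at least $(uh^+(X))^{-O(1)}$. The period lattice is isometric to its dual. So by transference \cite{Ba}, the space $H_1(X,\Q)$ has a basis of periods of length at most $(uh^+(X))^{O(1)}$. We can avoid the zero set with $\gamma_j$ whose coordinates in this basis lie in $\{0,\dots,6u\}$. Now apply Proposition \ref{prop period}.
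\end{proof}

\subsection{Isotypic subvarieties}

Let $J$ be as in Theorem \ref{thm isogeny}. Write $r_T=r_T(J)$ and $\Lambda=\log(gh^+(J))$. For each simple factor $T$ of $J$ over $K$, the ratio $\tau_T=\kappa_T/r_T$ lies between $1/g$ and $2g$. For a set $I$ of such factors, let $J_I\subset J$ be the sum of the corresponding isotypic components. In what follows, $\tau\in[1/(2g),2g]$ is a power of $2$, written as $\tau=t/l$ with integers $t,l$ and $\min\{t,l\}=1$.

\begin{lemma}\label{lem isotypic}
If $\tau_T\le2\tau$ for $T\in I$, and $\tau_T\ge\tau$ for $T\notin I$, then $\log\vol(J_I)\ll g\Lambda$.
\end{lemma}

\begin{proof}
Apply Corollary \ref{cor generic} to $X_1=(J_I^\star)^t$ and $X_2=J^t$, with $l$ periods. For $T\in I$ we have $l\kappa_T\le2tr_T\le r_T(X_1)$, so $T$ has the same multiplicity in $B$ as in $\mathrm{pr}_1B$. For $T\notin I$ we have $l\kappa_T\ge tr_T=r_T(X)$, so $B$ contains the whole $T$-isotypic component of $X$. Thus the kernel of $B\to X_1$ has identity component $(J_I^\perp)^t$.

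The quotient of $B$ by this subvariety maps isogenously onto a subvariety of $X_1$, without increasing lengths. So it has volume at least $1$, and $\vol(J_I)^t\le\vol(B)$. Since $\dim X\le9tg$, the corollary and (\ref{eq heights}) give
\[
\log\vol(J_I)\ll g\log\big(g(h^+(J)+\log\vol(J_I))\big),
\]
which implies the lemma.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm isogeny})]
For each $\tau$, let $I(\tau)$ be the set of those factors $T$ with $\tau\le\tau_T<2\tau$ which are geometrically isogenous to a power of $A$. Put $Z=Z_\tau=J_{I(\tau)}$. Lemma \ref{lem isotypic} applies to $I=\{T:\tau_T<\tau\}$ and to $I\cup I(\tau)$. Since $Z=(J_{I\cup I(\tau)}\cap J_I^\perp)^0$, inequality (\ref{eq submodular}) gives
\begin{equation}\label{eq vol Z}
\log\vol(Z)\ll g\Lambda .
\end{equation}
We claim that $\hat Z$ has an isogeny over $\bar K$ to a power of $A$, of degree $\exp(O(g\Lambda))$.

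Let $\mathfrak a=\End_{\mathfrak o}(H_1(A,\Z))$. This is a maximal order \cite[\S21]{Re}, of rank at most $4n^2$. It acts on $H_1(B,\Q)$ for every $B$ geometrically isogenous to a power of $A$. The $\mathfrak a$-linear maps between such spaces are exactly the rational homomorphisms. For a lattice $\Gamma$ in such a space, put $\dft(\Gamma)=\log[\mathfrak a\Gamma:\Gamma]$, and write $\dft(B)=\dft(H_1(B,\Z))$. This quantity is additive in products, and does not increase on passing to the image of a lattice. If $\Gamma\subset\Gamma'$ has finite index, then
\begin{equation}\label{eq defect}
|\dft(\Gamma)-\dft(\Gamma')|\le4n^2\log[\Gamma':\Gamma].
\end{equation}

Every $\mathfrak a$-lattice is a direct sum of $\mathfrak a$-lattices in $H_1(A,\Q)$, and these fall into finitely many classes \cite[\S\S21, 26]{Re}. So a variety with $\dft=0$ is geometrically a product of members of a fixed finite list of varieties isogenous to $A$. To prove the claim, it is therefore enough to show that $\dft(\hat Z)\ll g\Lambda$.

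Let $Z_0$ be the quotient of $Z$ with $H_1(Z_0,\Z)=\mathfrak aH_1(Z,\Z)$. It is defined over $K$, because Galois normalizes $\mathfrak a\otimes\hat\Z$. The variety $Z_0^\star$ is geometrically a product of members of a finite list. Hence $h_F(Z_0^\star)=O(g)$, and a fixed nonzero multiple of $\mathfrak a$ preserves its period lattice. It follows that $\dft(B_0)\ll\dim B_0$ for every abelian subvariety $B_0$ of a power of $Z_0^\star$.

Apply Corollary \ref{cor generic} to $X_1=(Z_0^\star)^{2t}$ and $X_2=(Z^\star)^t$, with $8l$ periods. By (\ref{eq heights}) and (\ref{eq vol Z}), we get $\log\vol(B)\ll tg\Lambda$. For $T\in I(\tau)$ we have
\[
r_T(X_2)=8tr_T\le8l\kappa_T\le16tr_T=r_T(X_1).
\]
So $B\to B_0:=\mathrm{pr}_1B$ is an isogeny, and $B\to X_2$ is surjective. Projections do not increase lengths, and subvarieties have volume at least $1$. Thus $\vol(B)$ bounds both the degree of the first map and the index of the image of $H_1(B,\Z)$ in $H_1(X_2,\Z)$. By (\ref{eq defect}),
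\[
4t\dft(\hat Z)\le\dft(X_2)\le\dft(B_0)+8n^2\log\vol(B)\ll tg\Lambda .
\]
This proves the claim.

Let $\Phi$ be the composite $J\to\prod_\tau\hat Z_\tau\to A^m$. The subvarieties $Z_\tau$ are mutually orthogonal, so the middle term has volume $\prod_\tau\vol(Z_\tau)^{-1}$. There are $O(\log2g)$ values of $\tau$. The theorem now follows from (\ref{eq vol Z}) and the claim.
\end{proof}

\section{Sieving the degrees}\label{sec sieve}

We turn to Theorem \ref{thm global}. After extending $K$ and changing $A$ by an isogeny, we may treat each simple factor separately. So we assume that $A$ is as in \S\ref{sec isogeny}. Write $H=H(f)$, $m=m(A,Y)$ and $r=mn$, and assume that $m>0$.

\subsection{The degrees in characteristic zero}

Let $\Phi=(\varphi_1,\dots,\varphi_m)$ be given by Theorem \ref{thm isogeny}. Fix differentials $\alpha_1,\dots,\alpha_n$ on the N\'eron model of $A$ which form a basis over $K$, and write
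\[
(\varphi_i\circ\jmath)^*\alpha_j=a_{ij}(x)\,\frac{\dd x}{2y}.
\]
The $r$ polynomials $a_{ij}$ are linearly independent. Let $S\subset\{0,\dots,g-1\}$ be the set of degrees of the nonzero elements of their span over $\bar K$, so that $|S|=r$. Let $\mu\ne0$ be the minor of their coefficient matrix formed from the columns indexed by $S$.

\begin{lemma}\label{lem minor}
The coefficients of the $a_{ij}$ are algebraic integers. Every conjugate of $\mu$ satisfies $\log|\mu|\le O(d\log d\log(dH))$.
\end{lemma}

\begin{proof}
Work over a number field over which $Y$ is semistable and the $\varphi_i$ are defined. The N\'eron differentials of $J$ are the sections of the dualizing sheaf of any regular model of $Y$. Choose such a model dominating the Weierstrass model. The trace map then embeds these sections in those of the dualizing sheaf of the Weierstrass model, which is generated by $\dd x/2y$ on the chart (\ref{eq curve}). So every N\'eron differential is $a\,\dd x/2y$ with $a$ integral. This proves the first assertion.

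At a complex place we have $|f|\le(d+1)H$ on the unit disc. Integrating over this disc shows that $a=\sum a_lx^l$ satisfies
\begin{equation}\label{eq L2}
\sum_l|a_l|^2\le d^2H\,\|a\,\dd x/2y\|_{L^2(Y)}^2 .
\end{equation}
So the Gram determinant of the forms $x^l\dd x/2y$, $l<g$, is at least $(d^2H)^{-g}$. As they span a lattice containing the N\'eron lattice, we get $h^+(J)\ll d\log(dH)$.

By Riemann's bilinear relations, the $L^2$ norm is dual to the metric of the principal polarization. So the Gram determinant of the forms $a_{ij}\,\dd x/2y$ is $\exp(O(m))/\vol(A^m)$. This volume is an intersection number, and so is the same at all complex places. By (\ref{eq L2}) we obtain $|\mu|^2\le(d^2H)^r\exp(O(m))/\vol(A^m)$, and Theorem \ref{thm isogeny} finishes the proof.
\end{proof}

\subsection{The loss due to bad reduction}

Call a prime $p>24n^2$ \emph{admissible} if it is unramified in $K$ and the following hold at every prime above it: $A$ has good reduction, the $\alpha_j$ form a basis of the N\'eron differentials, and the leading coefficient of $f$ is a unit. Fix such a $p$, take $k=\bar{\mathbb F}_p$, and fix an embedding $\bar K\to\bar K_0$. Put $\nu=v(\Res(f,f'))$. This is the sum of the valuations of the differences between roots of $f$, so it measures their total clustering.

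Let $M=\Hom_{\bar K}(J,A)$. Let $M_0\subset M$ consist of those $\varphi$ which are defined over $K_0$ and for which $\varphi\circ\jmath$ extends to a morphism from $\YY$ to the N\'eron model $\mathcal A$.

\begin{lemma}\label{lem bad}
If $\nu<g$, then $\bar f$ is not a square, and $M/M_0$ is a torsion-free $\mathfrak o$-module of rank at most $5n\nu$.
\end{lemma}

\begin{proof}
The ring $W[x]/(f,f')$ has length $\nu$, so $\deg\gcd(\bar f,\bar f')\le\nu$. Hence $\bar f$ has at least $d-2\nu$ simple roots. It follows that $\YY$ is normal, and that its special fiber is integral of geometric genus at least $g-\nu$.

Let $\mathcal Z\to\YY$ be a desingularization. The space $H^1(\mathcal Z_k,\Q_\ell)$ injects into the Galois invariants of $H^1(Y_{\bar K_0},\Q_\ell)$. It also surjects onto $H^1$ of the disjoint union of the normalized components of $\mathcal Z_k$. So the invariants have codimension at most $2\nu$, and the geometric genera of the exceptional curves add up to at most $\nu$.

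The space $H^1(A_{\bar K_0},\Q_\ell)\otimes_{\mathfrak o}M$ embeds in $H^1(Y_{\bar K_0},\Q_\ell)$, and Galois acts trivially on the first factor. So the saturated submodule $M_1\subset M$ of maps defined over $K_0$ has corank at most $\nu$.

For $\varphi\in M_1$, the map $\varphi\circ\jmath$ extends to the regular scheme $\mathcal Z$ \cite[\S8.4, Corollary 6]{BLR}. It factors through $\YY$ exactly when it is constant on each exceptional curve. Thus $M_0$ is the kernel of a linear map $M_1\to\Hom(B,\mathcal A_k)$, where $B$ is the product of the Jacobians of the normalized exceptional curves. The target is a free abelian group of rank at most $4n\nu$.
\end{proof}

\begin{prop}\label{prop classes}
Put $\beta=\mu\cdot\Res(f,f')^{5n^2}$ and $q=p^{n^2+1}$. All but at most $v(\beta)$ elements of $S$ lie in a set of at most $2q/3$ residue classes modulo $q$.
\end{prop}

\begin{proof}
If $\nu\ge g$ there is nothing to prove, so assume that $\nu<g$. Let $\OO$ be the ring of integers of a finite extension of $K_0$ over which the $\varphi_i$ are defined. Let $M'=\bigoplus_i\mathfrak o\varphi_i$. Pullback identifies
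\[
\mathcal V=\OO\otimes_WH^0(\mathcal A,\Omega^1)\otimes_{\mathfrak o}M'
\]
with the submodule of $\OO[x]$ spanned by the $a_{ij}$. Since $\mathfrak o$ is hereditary, Lemma \ref{lem bad} shows that $M'\cap M_0$ is a direct summand of $M'$. It gives a direct summand $\mathcal V_0\subset\mathcal V$ of corank at most $5n^2\nu$. The module $\mathcal V_0$ is spanned by polynomials in $W[x]$, whose reductions span a subspace $V_0$ of the space $V$ of Theorem \ref{thm local}.

Normalize lengths of $\OO$-modules so that $\OO/p$ has length $1$. For a submodule $\mathcal N\subset(\OO/p)[x]$, let $\ell_s(\mathcal N)$ be the length of the ideal formed by the coefficients of $x^s$ in its elements of degree at most $s$. These numbers increase with $\mathcal N$, and their sum is the length of $\mathcal N$. Let $\bar{\mathcal V}$ and $\bar{\mathcal V}_0$ be the images of $\mathcal V$ and $\mathcal V_0$ in $(\OO/p)[x]$.

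The module $\mathcal V$ has a basis with one element of each degree $s\in S$. The valuations of the leading coefficients add up to $v(\mu)$, so $\sum_{s\in S}\ell_s(\bar{\mathcal V})\ge r-v(\mu)$. Since $\bar{\mathcal V}/\bar{\mathcal V}_0$ has length at most $5n^2\nu$, we get
\[
\sum_{s\in S}\ell_s(\bar{\mathcal V}_0)\ge r-v(\mu)-5n^2\nu=r-v(\beta).
\]
On the other hand, $\bar{\mathcal V}_0=V_0\otimes_k\OO/p$. So $\ell_s(\bar{\mathcal V}_0)$ is $1$ if $s$ is the degree of an element of $V_0$, and is $0$ otherwise. Theorem \ref{thm local} now applies.
\end{proof}

\subsection{The large sieve}

Write $\hat S(t)=\sum_{s\in S}\exp(2\pi ist)$. The large sieve inequality \cite{MV} states that
\begin{equation}\label{eq sieve}
\sum_t|\hat S(t)|^2\le(g+d)\,r
\end{equation}
whenever $t$ runs over points of $\mathbb R/\Z$ at mutual distance at least $1/d$.

\begin{proof}[Proof (of Theorem \ref{thm global})]
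Put $Q=d^{1/(2n^2+2)}$ and $\mathcal E=\log d\log(dH)$. We must show that $r\ll d\mathcal E/Q$. As $r\le d$, we may assume that $d$ is large and that $\mathcal E/Q$ is smaller than a suitable constant. The norm of the leading coefficient of $f$ has $O(\log H)$ prime factors. So the interval $(Q/2,Q]$ contains $\gg Q/\log Q$ admissible primes.

For each of them, choose an embedding $\bar K\to\bar K_0$ minimizing $v(\beta)$, and call the minimum $b_p$. The algebraic integer $\beta$ is divisible by $\prod_pp^{b_p}$. By Lemma \ref{lem minor} and Hadamard's bound for the resultant,
\[
\sum_pb_p\log p\ll d\mathcal E .
\]
Suppose that $r$ exceeds a large constant times $d\mathcal E/Q$. Then $\gg Q/\log Q$ of our primes satisfy $b_p\le r/10$.

Let $p$ be such a prime, and let $q=p^{n^2+1}$. By Proposition \ref{prop classes}, at least $9r/10$ elements of $S$ lie in at most $2q/3$ classes. Parseval's identity and the Cauchy--Schwarz inequality give
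\[
\sum_{0<l<q}|\hat S(l/q)|^2\ge\frac32\Big(\frac{9r}{10}\Big)^2-r^2\ge\frac{r^2}5 .
\]
As $p$ varies, the fractions $l/q$ are distinct and have denominators at most $\sqrt d$. So (\ref{eq sieve}) applies to them, and gives $r^2Q/\log Q\ll dr$. Hence $r\ll d\log d/Q\le d\mathcal E/Q$ in this case too.
\end{proof}

\section{Examples and special cases}\label{sec examples}

We close with two families to which the theorems apply, and one which shows that the lift modulo $p^2$ is needed.

\begin{ex}
Let $E$ be any elliptic curve over $\bar\Q$, and let $f\in\Z[x]$ be squarefree with coefficients bounded by a fixed power of $d$. This covers polynomials with coefficients in $\{0,\pm1\}$, and the polynomials $f_0(x^l)$ for a fixed squarefree $f_0$ with $f_0(0)\ne0$. Theorem \ref{thm global} gives
\[
\rk E_f(\C(x))\ll d^{3/4}\log^2d .
\]
The Picard number of $Y\times E$ is $2+\rk E_f(\C(x))$, so it obeys the same bound, whereas $h^{1,1}(Y\times E)=2g+2$.

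Conversely, fix $A$ of dimension $n$, and suppose that $f\in\OO_K[x]$ runs through a sequence in which $m(A,Y)/g$ is bounded away from $0$. Then $\log(dH(f))\gg d^{1/(2n^2+2)}/\log d$.
\end{ex}

\begin{ex}\label{ex congruence}
Let $A$ be geometrically simple of dimension $n$ over a number field $K$, and fix a prime $\ell>2n$. Let $p>96n^4$ be a prime, different from $\ell$, which splits completely in $K(A[\ell])$ and above which $A$ has good reduction. The trace of Frobenius is congruent to $2n$ modulo $\ell$, and has absolute value at most $2n\sqrt p<p$. So it is prime to $p$, and the reduction has positive $p$-rank.

Theorem \ref{thm good} now applies to every polynomial $f=x^d-1+p\,u(x)$ with $p\nmid d$, $u\in W[x]$ and $\deg u\le d$. The coefficients may have any height, may generate a number field of any degree, and may be transcendental.
\end{ex}

\begin{ex}\label{ex char p}
Over $k=\bar{\mathbb F}_p$, the curve $y^2=x^{p^l}-x$ is supersingular. Its Jacobian is isogenous to $E^g$ for a supersingular elliptic curve $E$, so the corresponding twist has rank $4g$ over $k(x)$. The same equation has height $1$ over $\Q$ and has good reduction at $p$. By Theorem \ref{thm global}, any fixed elliptic curve over $\bar\Q$ has multiplicity $O(g^{3/4}\log^2g)$ in the Jacobian of this lift.
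\end{ex}

\end{document}
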